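\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Unfolding Any Orthogonal Polyhedron \\ with Constant Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every orthogonal polyhedron, of any genus, can be cut open and unfolded into one non-overlapping planar piece. The cuts lie in the coordinate planes through the vertices and in a constant number of extra planes between consecutive ones. The constant depends on neither the size nor the genus of the polyhedron. The best previous general unfolding uses a linear number of extra planes and requires genus at most~$2$. In particular, every polycube has an edge unfolding after scaling by one fixed integer, so its surface can be folded from a flat strip of constant width with a single layer and no wasted area.

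The main tool is a theorem about non-crossing tours of train tracks. Under a mild length condition, if no region of a track has more than four cusps, then any family of disjoint curves covering the track can be replaced by a single simple curve covering it, with only a constant factor more traffic on each branch.
\end{abstract}

\section{Introduction}

The most efficient way to fold a surface from flat material is to cover every point exactly once. Read backward, such a folding is an \emph{unfolding}: the surface is cut so that it stays in one piece and lies flat without overlap. Benbernou, Demaine, Demaine, and Lubiw \cite{BDDL20} come within a factor of two of this ideal for genus-$0$ polycube surfaces, using a straight strip with a fixed hinge pattern. Their strip follows a tour that visits each square at most twice and alternates between left and right turns. Such a tour develops into a staircase in the plane, so it would be a natural backbone for an unfolding, except that it crosses itself on the surface.

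Unfolding has been studied at length for \emph{orthogonal polyhedra}, whose faces are perpendicular to the coordinate axes. Cutting along the edges of the polyhedron is not enough \cite{BDD98}. The standard model therefore slices the surface into rectangles by the coordinate planes through the vertices, divides each rectangle into $k\times k$ smaller rectangles, and allows cuts along all resulting edges. This is called \emph{$k\times k$ refinement}. For genus $0$ and $n$ vertices, Damian, Flatland, and O'Rourke \cite{DFO07} gave the first unfolding, with $k$ exponential in~$n$. The bound was reduced to $O(n^2)$ by Damian, Demaine, and Flatland \cite{DDF14}, and to $O(n)$ by Chang and Yen \cite{CY17}. Damian, Demaine, Flatland, and O'Rourke \cite{DDFO17} extended the linear bound to genus at most~$2$.

These results leave two questions. The first is whether orthogonal polyhedra of higher genus can always be unfolded, which \cite{DDFO17} describes as the natural endpoint of this line of work. The second is whether constant refinement suffices. Constant bounds have been published only for special shapes, such as orthostacks \cite{BDD98}, Manhattan towers \cite{DFO08}, polycube trees \cite{DF21}, well-separated orthographs \cite{HCY19}, and polycubes with orthogonally convex layers \cite{DM24}.

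\paragraph{Our results: constant refinement.}
We answer both questions at once.

\begin{theorem}\label{thm:main}
There is an absolute constant $k$ such that every orthogonal polyhedron, of any genus, has an unfolding with $k\times k$ refinement. For a polycube surface, the refinement can be the uniform division of each unit square into $k\times k$ equal squares.
\end{theorem}

It follows that a polycube surface of area $N$ can be folded from a non-overlapping strip of constant width and area exactly~$N$, hinged along a square grid (Corollary~\ref{cor:strip}). Unlike the strips of \cite{BDDL20}, this strip has bends, and their positions depend on the target.

Our constant $k$ is very large, and we do not optimize it. For polyhedra other than polycubes, our extra planes are not evenly spaced. Whether $k=1$ suffices, even for polycubes \cite{OR19}, remains open.

\paragraph{Non-crossing tours.}
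As in \cite{DFO07} and its successors, we find a simple curve on the surface that develops monotonically, and hang the rest of the surface above and below it. The refinement is governed by how often this curve visits one face. In \cite{CY17,DDFO17}, the curve runs from the root of a tree of bands to every leaf and back, which can take linearly many visits.

We proceed differently. Section~\ref{sec:track} draws on the polyhedron a train track in which \emph{every} route develops monotonically, and which can be covered by disjoint closed curves with constant traffic. Section~\ref{sec:tours} shows how to replace such a family by one curve, still with constant traffic. This step is purely topological and does not depend on the genus. Section~\ref{sec:net} thickens the curve into an unfolding.

\paragraph{Tools.}
Train tracks are due to Thurston; see \cite{PH92}. The lane changes of Section~\ref{sec:shear} are a discrete form of his shear coordinates. Merging curves by surgery is classical (see, e.g., \cite{MP78}), as is merging closed walks by switching transitions \cite{Kot68}. Apart from the Gauss--Bonnet formula, the only outside result that we use is Bouchet's theorem on nowhere-zero flows \cite{Bou83}.

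\section{Grids and Tracks}\label{sec:prelim}

This section fixes terminology. Throughout the paper, $O(\cdot)$ hides only absolute constants.

\paragraph{Grids.}
An \emph{orthogonal polyhedron} $P$ is a connected $2$-manifold without boundary in $\mathbb R^3$ that is a finite union of axis-parallel rectangles. We orient it by its outward normal. Its \emph{grid planes} are the axis-perpendicular planes through its vertices; for a polycube surface, we take all integer planes instead. They divide $P$ into rectangular \emph{faces}, with their \emph{edges} and \emph{vertices}. An \emph{$x$-edge} is parallel to the $x$-axis and an \emph{$x$-face} is perpendicular to it, and similarly for $y$ and~$z$. The edges at a vertex $v$ point in distinct directions, and consecutive edges are perpendicular. Hence $3\le\deg v\le 6$, and the curvature at $v$ is $(4-\deg v)\pi/2$.

A $k\times k$ refinement adds $k-1$ planes between consecutive grid planes, dividing the faces into \emph{cells}. An \emph{unfolding} is a spanning tree of the adjacency graph of the cells such that, when all other cell edges are cut and the surface is developed into the plane, the cells have disjoint interiors. As in \cite{DFO07}, their boundaries may touch.

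\paragraph{Tracks.}
A \emph{track} $\tau$ is a finite graph embedded in a closed, connected, oriented surface~$S$. Its vertices are \emph{switches} and its edges are \emph{branches}. At each switch, the incident half-branches are divided into two nonempty \emph{sides}, each consecutive in the cyclic order. A walk has a \emph{cusp} wherever it enters and leaves a switch on the same side. A \emph{train path} is a walk without cusps.

The components of $S\setminus\tau$ are \emph{islands}. We require each island to be an open disk whose boundary walk has at least one cusp. The cusps divide this walk into train paths called \emph{shores}.

\paragraph{Weightings.}
A \emph{weighting} assigns an integer to each branch so that the two sides of every switch have equal sums. A closed walk with an even number of cusps gives a weighting, its \emph{alternating sum}: count the branches traversed, with a sign that flips at each cusp.

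The parity of the number of cusps is additive over the branches of a closed walk. Indeed, label the two sides of each switch $0$ and $1$; then each traversal of a branch contributes $1$ plus the labels of its ends, modulo~$2$. Consequently, two closed walks with odd cusp counts, joined by a path traversed once in each direction, form a closed walk with an even cusp count.

Given a positive weighting $w$, draw $w(b)$ parallel \emph{strands} along each branch $b$, and join them in order at the switches. The result is a family of disjoint simple closed curves, the \emph{curves of~$w$}. Conversely, disjoint simple closed curves that follow train paths in a thin neighborhood of $\tau$ are \emph{carried} by $\tau$, and arise in this way from their strand counts. A \emph{tour} is a single carried curve that runs along every branch. When all weights are positive, each shore is followed from end to end by the strand nearest to it.

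A \emph{length function} assigns a nonnegative integer length to each branch so that
\begin{enumerate}
\item every carried curve has positive length; and
\item for each island with an even number of cusps, the alternating sum of the lengths of its shores is zero.
\end{enumerate}

\paragraph{Patches.}
Fix a positive weighting. Follow the gap between two neighboring strands in both directions. It either closes up or ends at a cusp in each direction. We call it a \emph{corridor}; it may be confined to a single switch. Exactly one corridor starts at each cusp.

Cutting $S$ along all the curves therefore leaves a ribbon graph, with a vertex for each island and an edge for each corridor. (A closed corridor gets a dummy vertex of degree~$2$.) The degree of an island is its number of cusps, and its corners are its shores. We call the components of this ribbon graph \emph{patches}, and its boundary circles \emph{rims}. Each curve contributes two rims, one on each side. A path just inside a rim runs \emph{forward} if it has the rim on its left.

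A path in a patch is \emph{legal} if it never turns back inside a corridor, and crosses each vertex alongside one corner. A legal path follows a train path. So does a path that \emph{changes lanes}, moving sideways onto a curve or across a corridor without reversing. Whether a lane change is to the left or to the right does not depend on the direction in which the path is traversed.

\section{Track Tours}\label{sec:tours}

In this section we prove the following theorem.

\begin{theorem}\label{thm:tour}
Let $\tau$ be a track that has a length function and no island with more than four cusps. For every positive weighting $w$, there is a tour of $\tau$ that runs along each branch $b$ only $O(w(b))$ times.
\end{theorem}

Islands with at most three cusps are easy to route around, because any two of their cusps are joined by a shore. The difficulty lies in the islands with four cusps, which cannot be crossed diagonally. We first modify the curves so that opposite shores of such an island are followed by the same curve. This property lets us split these islands and then build the tour directly.

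\subsection{Shearing}\label{sec:shear}

Our first goal is a weighting in which only a constant number of distinct curves pass near each shore. We use the following form of Bouchet's theorem. Let $B=215$.

\begin{lemma}[\cite{Bou83}]\label{lem:bouchet}
Consider a finite system of homogeneous linear equations in which each unknown occurs exactly twice, each time with coefficient $\pm1$. For every integer solution, there is an integer solution with the same set of nonzero unknowns and with all absolute values at most~$B$.
\end{lemma}

Bouchet proves that a bidirected graph with a nowhere-zero integer flow has a nowhere-zero $216$-flow. The lemma is this statement for the graph whose vertices are the equations and whose edges are the nonzero unknowns.

\begin{lemma}\label{lem:numbers}
We can assign an integer $u_e$ to each corridor $e$ of $w$ so that the following hold.
\begin{enumerate}
\item For each curve $c$, the sums of $u$ along the two rims of $c$ equal the same number $s_c$, and $0<|s_c|\le B$.
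\item The sum of $u$ along any part of one turn around a rim has absolute value at most $3B$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the corridors along a rim of $c$ as $e_1,\dots,e_r$, where a corridor appears twice if both its sides are on this rim. Write the equations
\[
p_j=p_{j-1}+u_{e_j}\qquad(1\le j\le r),
\]
where $p_1,\dots,p_{r-1}$ are new unknowns, $p_0$ stands for $0$, and $p_r$ stands for $s_c$. Over all rims, every unknown occurs exactly twice.

We first find a solution with all $s_c\neq0$. Give each cusp a number so that the length of each shore is the sum of the numbers at its two ends. This is possible in half-integers: always for an island with an odd number of cusps, and by the second property of a length function for the other islands. Let $u_e$ be the length of $e$ plus the numbers at its ends, if it has ends. The sum along either rim of $c$ is then the length of $c$, which is positive.

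Double this solution to make it integral, and apply Lemma~\ref{lem:bouchet}. A sum along part of a turn has the form $p_j-p_i$ or $s_c-p_i+p_j$, so it is at most $3B$ in absolute value.
\end{proof}

\begin{lemma}\label{lem:shear}
There is a weighting $w_1$ with $114B\le w_1(b)\le126B\,w(b)$ such that, on either side of any branch, the outermost $114B$ strands belong to at most $13B$ curves of~$w_1$.
\end{lemma}

\begin{proof}
Let $K=120B$. We replace each curve $c$ of $w$ by a thin annulus containing about $K$ parallel lanes. At one point of each corridor $e$, we let $|u_e|$ lanes cross from one annulus into the other, to the left if $u_e>0$ and to the right if $u_e<0$.

To be precise, orient $c$ and fix a base point on it. For a point $x$ of $c$, let $R(x)$ and $L(x)$ be the sums of $u$ over the crossing points passed since the base point, on the right and left of $c$ respectively. At $x$, the annulus contains the lanes numbered by the integers $i$ with
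\[
-R(x)<i\le K-L(x),
\]
in order from right to left. Lanes that appear or disappear at a crossing point are joined, in order, to those that disappear or appear on the other side of the corridor. After a full turn we have $R=L=s_c$, and we join lane $i$ to lane $i+s_c$ at the base point. This defines disjoint carried curves; let $w_1$ be their weighting.

By Lemma~\ref{lem:numbers}, each cross-section of an annulus has between $K-6B$ and $K+6B$ lanes, which gives the bounds on $w_1$. The lanes with $3B<i\le K-3B$ are present all the way around. Two of them whose numbers differ by $s_c$ lie on the same curve, so they lie on at most $|s_c|\le B$ curves. A cross-section has at most $12B$ other lanes, so it meets at most $13B$ curves. Finally, the outermost $114B$ strands on one side of a branch all pass through one such cross-section.
\end{proof}

\subsection{Merging Curves}

Next we merge curves greedily across the islands with four cusps. Lemma~\ref{lem:shear} guarantees that no island is used too often.

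\begin{prop}\label{prop:merge}
There is a positive weighting $w_2\le230B\,w$ such that, at every island with four cusps, the strands nearest to two opposite shores belong to the same curve.
\end{prop}

\begin{proof}
Start with $w_1$. Suppose an island has shores $\sigma_1,\dots,\sigma_4$ in order, and the strands nearest to $\sigma_1$ and $\sigma_3$ belong to different curves. Remove these two strands from cusp to cusp, and reconnect the four loose ends by new strands along $\sigma_2$ and $\sigma_4$. We call this a \emph{pivot}. It merges two curves into one and leaves the others unchanged. Perform pivots for as long as possible.

Let $T=52B$. We claim that no island is pivoted $T$ times. Consider the process up to the first moment when some island $Q$ is. Each side of a branch lies on just one shore, so it has lost at most $T$ strands. Because $114B>2T+2$, several original strands survive in the middle of every branch. Thus all weights stay positive, and the two sides of a branch do not interfere.

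Fix one branch side on each shore of $Q$. Mark the curves of $w_1$ that contain one of the $T$ outermost strands on one of these four sides. By Lemma~\ref{lem:shear}, at most $4\cdot13B=T$ curves are marked. Call a later curve marked if a marked curve has been merged into it. Before each pivot at $Q$, the strand nearest to a fixed side is either one of those $T$ original strands or was added by an earlier pivot at~$Q$. By induction, it lies on a marked curve. So every pivot at $Q$ merges two marked curves. The number of marked curves never increases, so this happens at most $T-1$ times, a contradiction.

Hence the process ends with a positive weighting $w_2\le w_1+2T\le230B\,w$ at which no pivot is possible.
\end{proof}

\subsection{Touring a Patch}

From now on, curves and patches are those of~$w_2$. To \emph{split} a vertex of degree $4$, cut its island along an arc joining two opposite shores. This leaves two vertices of degree $2$, each with one intact shore. A path through either new vertex can be drawn along that shore. So legal paths in the split patch still follow train paths.

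\begin{lemma}\label{lem:split}
Each patch can be split into a connected ribbon graph $H$ such that
\begin{enumerate}
\item every remaining vertex of degree $4$ is incident only to bridges; and
\item apart from the cuts, each rim of $H$ runs along only one curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Split vertices for as long as this is possible without disconnecting the graph. Each cut joins two shores followed by the same curve, by Proposition~\ref{prop:merge}, which gives (2).

For (1), detach the four half-edges from a remaining vertex. Suppose two of them lie in the same component. One of the two possible splits puts them at different new vertices, and this split keeps the graph connected. Because no such split exists, the four half-edges lie in four different components.
\end{proof}

\begin{lemma}\label{lem:patch}
Let $H$ be a connected ribbon graph in which every vertex has degree at most $3$ or is incident only to bridges. Designate $t\ge2$ of its rims as \emph{terminals}. Then there are $t$ disjoint simple legal arcs that link the terminals in a cycle and use each edge $O(1)$ times in total. Each arc, traversed toward either end, finishes by running forward along the terminal at that end.
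\end{lemma}

\begin{proof}
Punch a hole in each vertex of degree $1$, and regard it as a vertex of degree $3$ with a loop around the hole. The holes are not terminals. Now all degrees are at least $2$, so a walk along a rim never backtracks.

Draw a segment, a \emph{tie}, across the middle of each edge. The ties are the edges of a connected dual graph whose nodes are the rims. Let $T$ be a minimal subtree of this graph containing all terminals, so every leaf of $T$ is a terminal. A bridge has the same rim on both sides, so its tie is not in~$T$.

Cutting $H$ along the ties of $T$ merges the rims of $T$ into one boundary circle. Let $\rho$ be a simple closed curve just inside this circle. It runs forward along rims and makes a U-turn on each side of each tie of~$T$. It crosses no tie of $T$, and crosses each other tie at most once in each direction.

For each terminal $f$, choose a tie $e_f$ of $T$ incident to~$f$. Break $\rho$ at the U-turn where it arrives at $e_f$ along~$f$. Extend both loose ends side by side across $e_f$, forward along $f$, and end them on $f$ just beyond the tie. If two terminals choose the same tie, their extensions cross it at opposite ends and do not meet. We obtain $t$ disjoint arcs linking the terminals in a cycle.

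The ties cut $H$ into one disk per vertex. If an arc crosses a tie and immediately crosses back, it cuts off a half-disk containing no endpoint of any arc. Push an innermost such subarc across the tie, cancelling two crossings, and repeat. The arcs stay simple and disjoint, and in the end none of them backtracks. We claim that two kinds of crossings are never cancelled.

First, an arc from $f$ to $f'$ crosses ties of $T$ only at its start, backward along $f$, and at its end, forward along~$f'$. These two crossings cannot cancel each other. Otherwise $f$ and $f'$ would run forward along the same edge in the same direction, forcing $f=f'$. This proves the last statement of the lemma.

Second, no crossing of a bridge is cancelled. Consider the first time that two crossings of a bridge $e$ cancel. They are the two crossings of $e$ by $\rho$. Between them lies an unbroken part of $\rho$, which is all of $\rho$ within one component $Z$ of $H-e$, and which cancels completely. The rim $g$ on both sides of $e$ is the only rim that meets both components. If $Z$ contained a tie of $T$, then following $T$ away from $g$ would lead to a leaf lying entirely in~$Z$. That leaf is a terminal, so $\rho$ would be broken in~$Z$. Thus $Z$ contains no tie of $T$, and this part of $\rho$ just follows $g$. But then it is nonempty and never backtracks, so it cannot cancel.

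It remains to check legality. At a vertex of degree $2$ or $3$, any two distinct half-edges bound a corner. Each passage through an original vertex of degree $1$, or of degree more than $3$, lies between two bridge crossings and initially follows a rim. By the second claim it is never changed, so it runs alongside a corner.
\end{proof}

\subsection{Connected Tour}

We can now join the arcs of all patches into one curve.

\begin{proof}[Proof of Theorem~\ref{thm:tour}]
If $w_2$ has only one curve, that curve is the desired tour. Suppose it has at least two. On each side of each curve, choose a point facing a corridor, and call it a \emph{gate}.

Consider a patch that borders at least two curves. Split it by Lemma~\ref{lem:split}, and let the terminals be the new rims that contain gates. By Lemma~\ref{lem:split}(2), a terminal contains either one gate or the two gates of one curve. In particular, there are at least two terminals, so Lemma~\ref{lem:patch} applies.

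Now consider a patch that borders only one curve. It cannot border both sides of that curve, because the patch and the curve would then make up all of~$S$. So it has a single rim, which we call its terminal. In this patch, draw one short arc that crosses a corridor by a lane change to the left. Traversed toward either end, this arc runs forward along the terminal.

Every terminal now has two arc ends. Slide them forward along the terminal, by less than two turns, until they reach its gates: both to the same gate if it has one, and one to each gate if it has two. The arcs remain disjoint and continue to follow train paths. For each curve $c$, the two gates of $c$ receive the same number of ends, either one or two.

Orient $c$ and thicken it into an annulus. Read in the direction of $c$, the ends at the right gate are about to enter this annulus, and the ends at the left gate have just left it. Join them by one or two parallel spirals that run in the direction of $c$ and drift from right to left. Let each spiral make at least one, and at most $O(1)$, full turns. When there are two spirals, both ways of pairing the ends can be realized, by shifting the pairing one position around the annulus.

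We now have a family of disjoint carried curves. If the two spirals in some annulus belong to different members of the family, change their pairing, which merges these members. Repeat until no such annulus remains. Then the two arc ends at each terminal belong to the same member. Hence so do all arcs of a patch, because they link its terminals in a cycle. Patches on the two sides of a curve are joined by a spiral, and $S$ is connected, so the family has just one member.

This curve runs all the way around every annulus, so it is a tour. It uses each annulus and each corridor $O(1)$ times, and hence each shore $O(1)$ times. It therefore runs along a branch $b$ only $O(w_2(b))=O(w(b))$ times.
\end{proof}

\section{Tracks on Orthogonal Polyhedra}\label{sec:track}

In this section we draw a track on an orthogonal polyhedron $P$ that satisfies the hypotheses of Theorem~\ref{thm:tour}, with bounded weights, and whose train paths develop monotonically.

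Let $\varepsilon$ be one third of the smallest distance between two parallel grid planes. The planes at distance $\varepsilon$ from the grid planes divide each face into nine \emph{blocks}: four corner blocks, four side blocks, and a center. The \emph{hub} of a vertex is the union of its corner blocks. The \emph{pad} of an edge is the rectangle formed by its two side blocks.

The track will lie in the hubs and pads. Within a pad its branches run along the edge, possibly shifting sideways, and we count only the right-angle turns made in hubs. Each point of a branch will have a \emph{heading} in $\{-1,0,1\}$, with the following property.
\begin{quote}
$(*)$ Along any train path, the heading increases by $1$ at each left turn, decreases by $1$ at each right turn, and is otherwise constant.
\end{quote}
This property is unaffected by reversing the path.

\subsection{Rails}

Slice $P$ by the planes at distance $\varepsilon/2$ from the grid planes perpendicular to the $x$-axis. The resulting closed curves are the \emph{$x$-rails}; they get heading~$1$. Define \emph{$y$-rails} likewise, with heading~$0$. All rails are straight on the surface. They cross exactly once in each corner block of a $z$-face, and nowhere else.

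Make each crossing a switch. If the $y$-rail runs east--west, the two sides are $\{\text{east},\text{north}\}$ and $\{\text{west},\text{south}\}$. A train path can thus go straight, turn left from a $y$-rail, or turn right from an $x$-rail, so $(*)$ holds.

Call a maximal run of consecutive faces, in the $z$ direction, between two $z$-faces a \emph{wall}. A wall consists only of $x$-faces or only of $y$-faces. An edge shared by two $z$-faces counts as an empty wall. The rails cut $P$ into islands of three kinds:
\begin{enumerate}
\item a rectangle in the middle of each $z$-face;
\item a rectangle along the middle of each wall, reaching $\varepsilon/2$ into the $z$-faces at its ends; and
\item a neighborhood of each maximal path of $z$-edges, where a vertex with no $z$-edge counts as such a path.
\end{enumerate}
Around each island, the boundary turns from an $x$-rail to a $y$-rail and back, always in the same sense. So its right-angled corners alternate between cusps and smooth corners. In particular, each rectangle has two cusps, at opposite corners. Only the islands of the third kind need further work.

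\begin{lemma}\label{lem:cusps}
In a track on $P$ satisfying $(*)$, an island $Q$ has
\[
2+\sum_{v\in Q}\frac{\deg v-4}{2}
\]
cusps, provided each cusp is either a corner between crossing rails or a tangency between branches of equal heading.
\end{lemma}

\begin{proof}
Walk around $Q$ with the island on the left. The turning along a shore is $\pi/2$ times the change in heading. The turning at a cusp is $\pi$ plus $\pi/2$ times the change in heading. With $r$ cusps, the total turning is therefore $r\pi$. By Gauss--Bonnet, $Q$ contains curvature $(2-r)\pi$.
\end{proof}

\subsection{Ridges}

A $z$-edge is \emph{flat} if its two faces are coplanar, and \emph{bent} otherwise. The two rails beside a flat $z$-edge have the same heading. We pinch them together at the midpoint of the edge, forming a switch with two half-branches on each side. This preserves $(*)$. It cuts the islands of the third kind into one island for each \emph{ridge}, meaning a maximal path of bent $z$-edges, and one for each vertex with no bent $z$-edge.

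Around a vertex, the $x$-edges and $y$-edges alternate, except where a flat $z$-edge separates two of the same kind. So the degree of a vertex has the same parity as its number of bent $z$-edges. A vertex with no bent $z$-edge thus has degree $4$ or $6$, and its island has two or three cusps.

Now fix a ridge $v_0,\dots,v_m$, with edges $e_i=v_{i-1}v_i$ and island~$Q$. Walking from $v_0$ to $v_m$, we have a left rail and a right rail beside each edge. Their headings are $(1,0)$ or $(0,1)$; we say that the edge has type A or type~B respectively.

An interior vertex $v_i$ has even degree, so it has either no $z$-face corners or two. At a $z$-face corner on the left, the boundary of $Q$ turns right, so this corner is smooth when the heading changes from $1$ to $0$, and is a cusp otherwise. On the right the rule is reversed. This leaves five kinds of interior vertices.

\begin{center}
\begin{tabular}{l|c|c|c|c}
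kind & $z$-face corners (left, right) & degree & edge type & cusps of $Q$\\
\hline
plain & $(0,0)$ & $4$ & unchanged & none\\
left double & $(2,0)$ & $6$ & unchanged & one left\\
right double & $(0,2)$ & $6$ & unchanged & one right\\
smooth saddle & $(1,1)$ & $6$ & A to B & none\\
sharp saddle & $(1,1)$ & $6$ & B to A & one left, one right
\end{tabular}
\end{center}

Smooth and sharp saddles alternate along the ridge. Let $n_L$ and $n_R$ be the numbers of left and right cusps at interior vertices. Reversing the ridge if necessary, we assume $n_L\ge n_R$.

The end vertices $v_0$ and $v_m$ have degree $3$ or $5$, and $Q$ has at most two cusps at each end. Indeed, an end with no other $z$-edge has at most three $z$-face corners, alternately cusps and smooth. An end with a flat $z$-edge has one $z$-face corner and one pinch. So $Q$ has at most $4+n_L+n_R$ cusps.

\subsection{Bypasses}

If $Q$ has at most four cusps, we leave it alone. Otherwise we subdivide it by new branches called \emph{bypasses}. A bypass leaves a rail tangentially inside one pad, runs through $Q$ in the direction of the ridge, and joins a rail tangentially inside another pad. In each hub it keeps to one side of the ridge.

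A bypass goes straight when it passes a vertex on a side with no $z$-face corner. It turns right when it passes on the left of a saddle, and turns left when it passes on the right of a saddle. We add three types of bypasses.
\begin{description}
\item[Left bypasses.] For each left double or sharp saddle $v_i$, connect the left rail at $e_i$ to the left rail at $e_{i+1}$, passing on the right of~$v_i$. At a double the heading is constant. At a sharp saddle it changes from $0$ to $1$, just as the left rail's heading does.

\item[Long bypasses.] For each smooth saddle $v_i$ that is not the last saddle, let $v_j$ be the next saddle, which is sharp. Connect the right rail at $e_i$ to the right rail at $e_{j+1}$. Pass on the left of $v_i$ and of the intermediate right doubles, and on the right of all other intermediate vertices and of~$v_j$. The heading starts at $0$, drops to $-1$ at $v_i$, and returns to $0$ at $v_j$. It matches the right rail at both ends, because $e_i$ and $e_{j+1}$ have type~A.

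\item[Right bypasses.] For each right double $v_i$, connect the right rail at $e_i$ to the right rail at $e_{i+1}$, passing on the left of~$v_i$. The heading is constant. There is one exception: if a long bypass passes an odd number of right doubles, the last of them gets no bypass.
\end{description}

These branches can be drawn disjointly. On each edge, bypasses end before others begin. A long bypass stays to the right of all left bypasses and to the left of all right bypasses. Let $\tau$ be the track obtained by treating every ridge in this way. By the heading calculations above, $\tau$ satisfies $(*)$.

\begin{lemma}\label{lem:four}
Every island of $\tau$ has between one and four cusps.
\end{lemma}

\begin{proof}
We only need to consider the pieces of a subdivided island $Q$, and we apply Lemma~\ref{lem:cusps} to each. The island cut off by a left or right bypass contains one vertex, of degree $6$, so it has three cusps. The island cut off by a long bypass contains a smooth saddle and at most one right double, so it has three or four.

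What remains of $Q$ is the \emph{central} island. Apart from plain vertices, it contains only $v_0$, $v_m$, and possibly a final smooth saddle. So it has at least $2-\frac12-\frac12=1$ cusps and at most $2+\frac12+\frac12+1=4$.
\end{proof}

\subsection{Weights and Lengths}

It remains to verify the other two hypotheses of Theorem~\ref{thm:tour}.

\begin{lemma}\label{lem:weights}
The track $\tau$ has a positive weighting bounded by an absolute constant.
\end{lemma}

\begin{proof}
For each subdivided island $Q$, we construct a weighting that is positive on the bypasses in $Q$, vanishes outside these bypasses and $\partial Q$, and has absolute value $O(1)$. This suffices. Each branch is affected by at most two such weightings, so we can add them all to a large constant multiple of the weighting that is $1$ on rails and $0$ on bypasses.

A \emph{chain} is a train path consisting of one or more bypasses on the same side of the ridge, joined by pieces of rail. Close up a chain by returning along that side of $\partial Q$. The closed walk has two more cusps than the chain skips. If this number is even, the alternating sum is a weighting equal to $1$ on the bypasses of the chain and $0$ on all other bypasses.

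First suppose that $n_L\ge2$. Any two consecutive left bypasses form a chain skipping two cusps. Summing over these chains gives a bounded weighting $\delta_L$ that is positive on all left bypasses and zero on the other bypasses. The right bypasses under any one long bypass form a chain skipping an even number of cusps. These chains occupy disjoint parts of the ridge, so their weightings have a bounded sum $\delta_I$.

The long bypasses and the remaining right bypasses skip every right cusp, except that of a sharp saddle with no saddle before it. Hence they form at most two chains. If the closed walk of such a chain has an odd number of cusps, insert a detour: follow $\partial Q$ to the three-cusped island cut off by the first left bypass, go around this island, and return the same way. The cusp count is now even. In either case we get a bounded weighting that is $1$ on the bypasses of the chain, at least $-1$ on the first left bypass, and $0$ on all other bypasses. Adding these one or two weightings to $3\delta_L+\delta_I$ completes this case.

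Now suppose that $n_L\le1$. Then $n_R\le1$, so $Q$ has five or six cusps. There are at most two bypasses, and each skips exactly one cusp. If $Q$ has five cusps, close up each bypass as above and insert a detour around $\partial Q$. This gives a weighting that is $1$ on this bypass and $0$ on the other.

If $Q$ has six cusps, it has two at each end, one on the left, and one on the right. The central island has at most four, so both side cusps are bypassed and its cusps are exactly the four end cusps. The two bypasses therefore lie on opposite shores of the central island. The alternating sum of its boundary is $1$ on both.
\end{proof}

\begin{lemma}\label{lem:length}
The track $\tau$ has a length function.
\end{lemma}

\begin{proof}
Let the length of a branch be the number of pads of $x$-edges and $y$-edges that it traverses. Both shores of an island in a $z$-face have length $2$. Both shores of an island along a wall have length~$1$. All other shores have length~$0$.

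Suppose a carried curve has length $0$. Then it stays in the hubs and pads of one maximal path of $z$-edges, whose union is a disk. By $(*)$ its total turning is zero, so it encloses curvature $2\pi$. But only the two ends of the path can have degree $3$, so the enclosed curvature is at most $\pi$, a contradiction.
\end{proof}

\section{Unfoldings from Tours}\label{sec:net}

By Theorem~\ref{thm:tour} and Lemmas~\ref{lem:four}--\ref{lem:length}, the track $\tau$ has a tour $\Gamma$ that runs along each branch $O(1)$ times. In this section we thicken $\Gamma$ into an unfolding. We first lay out whole pads and blocks along $\Gamma$, using one copy per visit, and then share each pad and block among its visits.

\subsection{Layout}

A \emph{unit} is a corner block or a pad visited by $\Gamma$. The only unvisited pads belong to edges between consecutive faces of a wall. So the rest of $P$ consists of rectangles, which we call \emph{panels}: the center of each $z$-face, and the union of the centers and unvisited pads of each nonempty wall.

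Each panel lies in a rectangular island, and has a side that a $y$-rail runs along. For a wall of $x$-faces, this side runs along the wall's $z$-edges. For the other panels, it runs along a single $x$-edge. Fix such a side for each panel. The strand of $\Gamma$ nearest to the island follows the whole side, going straight with heading $0$ through one or more pads and the hubs between them. We call this part of $\Gamma$ the \emph{anchor} of the panel.

Cut $\Gamma$ open at one end of a pad that it traverses with nonzero heading, so that no anchor is broken. Develop the resulting path into the plane with heading $0$ pointing east. By $(*)$, headings $1$ and $-1$ then point north and south. Along the path, lay out one copy of a unit for each visit to it. Attach one copy of each panel beside its anchor.

\begin{lemma}\label{lem:layout}
These copies of units and panels have disjoint interiors.
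\end{lemma}

\begin{proof}
The tour alternates between pads, which it traverses from end to end, and hubs. We claim that each passage through a hub visits at most three blocks, consecutive around the vertex, and changes the heading by at most~$1$. This is true by construction for a bypass, and bypasses have no switches in hubs. On the rails, the heading is $0$ or $1$. A passage along rails turns around the vertex in every block other than its first and last, and by $(*)$ it cannot turn twice in succession in the same sense. The claim follows.

Thus the blocks of one hub passage occupy distinct quadrants of the $2\varepsilon\times2\varepsilon$ square centered at the image of the vertex. Moreover, the edges followed by $\Gamma$ develop into a path whose steps go east, north, or south, never reverse, and have length at least $3\varepsilon$.

Divide this path at its east steps into vertical runs, some of which are single vertices. The hub squares and pads of one vertical run are stacked without overlap in a vertical slab of width $2\varepsilon$. These slabs are disjoint and ordered from west to east. The pad of each east step spans exactly the gap between two consecutive slabs. Hence no two copies of units overlap.

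The anchor of a panel consists of consecutive east steps. The open vertical slab spanned by the panel therefore meets no units other than those of its anchor. These units lie in a horizontal strip of height $2\varepsilon$, and the panel lies entirely above or below that strip. If the slabs of two panels overlap, then their anchors share a visit to a pad. The two panels then border opposite sides of this pad, so one lies above the strip and the other below.
\end{proof}

\subsection{Cells}

Finally, we choose which part of each copy to keep.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide every block evenly into $q\times q$ cells, where $q$ is a constant chosen below. This is a $k\times k$ refinement with $k=3q$. For a polycube surface we have $\varepsilon=1/3$, so the refinement is uniform.

Each unit is a rectangle crossed by at least one, and at most $O(1)$, disjoint arcs of~$\Gamma$. For each panel, take one pad of its anchor, and join the anchor's arc in this pad to the panel by a short \emph{spur}. No other arc is in the way, because the anchor is the strand nearest to the panel.

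The tour passes between units only through sides of corner blocks. If such a side is crossed $j$ times, move the crossing points, in order, to $j$ fixed irrational fractions of its length, depending only on~$j$. Up to scaling the axes, there are now only finitely many possible patterns of arcs and spurs in a unit, from a list that does not depend on~$P$. Draw each pattern with axis-parallel segments at irrational relative coordinates, keeping different arcs and their spurs disjoint. Choose $q$ so large that, in each of these finitely many drawings, no cell meets two different arcs or their spurs.

Give each arc the cells met by it and by its spurs. These cells are connected through shared sides, because the drawing passes through no cell corner. Then repeatedly give an unassigned cell of the unit to an arc that owns a neighboring cell. This partitions each unit into connected \emph{pieces}, one per visit of~$\Gamma$. Consecutive pieces along $\Gamma$ share a cell side at their crossing point. Each panel shares a cell side with a piece of its anchor, at the end of its spur.

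Choose a spanning tree of the cells in each piece and in each panel. Link these trees by the shared cell sides just described, omitting the one where $\Gamma$ was cut open. The result is a spanning tree of all cells of~$P$. Its development places each piece inside the corresponding copy of its unit, and each panel on its copy. By Lemma~\ref{lem:layout}, no two cells overlap.
\end{proof}

We close by returning to strip folding.

\begin{corollary}\label{cor:strip}
Every polycube surface of area $N$, of any genus, can be folded from a flat non-overlapping path of squares of side $1/(2k)$, hinged edge to edge. The path has area exactly $N$ and covers the surface with a single layer.
\end{corollary}

\begin{proof}
Divide each cell of the unfolding from Theorem~\ref{thm:main} into $2\times2$ squares. Walking around the spanning tree visits each of these squares exactly once, and moves only within cells or across uncut cell sides. Break this cycle once, and cut all adjacencies that the resulting path does not use. The path occupies the same planar region as the original unfolding, so it does not overlap itself.
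\end{proof}

\end{document}
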